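\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\def \EE {\mathbb{E}}
\def \RR {\mathbb{R}}
\def \CC {\mathbb{C}}
\def \PP {\mathbb{P}}
\def \hkappa {\widehat{\kappa}}

\title{On the Graczyk--Jakubowski formula\\ for the exit time of stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\footnotetext{\noindent
\emph{Mathematics Subject Classification:} 60G52\\
\emph{Key words and phrases:} Stable process, exit time, Wiener--Hopf factorization}

\begin{abstract}
We give a short proof of the formula of Graczyk and Jakubowski for the Laplace transform of the
exit time of a strictly stable process from a half-line. It consists of the Wiener--Hopf
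factorization, L\'evy's inversion formula and one application of Cauchy's theorem in a quarter
disc. It treats all parameters at once and needs no series, no special functions and no theory of
Stieltjes or complete Bernstein functions.
\end{abstract}

\section{Introduction}

Consider a strictly stable process $(X_t,\PP^x)$ on the real line, with index $\alpha\in(0,2)$ and
positivity coefficient $\rho=\PP^0(X_t\ge0)$. We choose the unit of time so that
\begin{equation}\label{eq:psi}
\EE^0e^{izX_t}=e^{-t\Psi(z)},\qquad
\Psi(z)=|z|^\alpha e^{i\pi\alpha(1/2-\rho)\sgn z},\qquad z\in\RR .
\end{equation}
Here $\rho\in[0,1]$ if $\alpha<1$, $\rho\in(0,1)$ if $\alpha=1$, and
$\rho\in[1-1/\alpha,1/\alpha]$ if $\alpha>1$. Put
$$
\tau=\inf\{t\ge0\colon X_t\le0\},\qquad \gamma=(1-\rho)\alpha\pi .
$$
Then $0\le\gamma\le\pi$, and $\gamma=\pi$ exactly when the process is spectrally positive, that is,
when $\alpha>1$ and there are no negative jumps.

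Graczyk and Jakubowski \cite[Theorem 3]{GJ} expressed $\EE^1e^{-t\tau}$, for $\gamma<\pi$, as a
single integral involving the Laplace exponent $\kappa$ of the ascending ladder process. Their
formula contains those of Darling \cite{Darling} for the symmetric Cauchy process and of Simon
\cite{Simon} for spectrally negative processes. The main step of their proof is to write the
reciprocal of a ladder exponent as a Stieltjes transform. For this they use a series for
$\log\kappa$ from \cite{GJ0}, valid when $\alpha$ is neither rational nor a Liouville number,
together with results of Fourati \cite{Fourati} on the continuation of $\kappa$ to the cut plane,
the maximum principle and a passage to the limit in $\alpha$.

Kuznetsov and Kwa\'snicki \cite[Section 2.2]{KK} obtained a version of that step more quickly, for
processes with two-sided jumps. They identify the Wiener--Hopf factors in terms of the double sine
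function, invoke the theorem of Rogers \cite{Rogers} that these factors are Stieltjes transforms,
and apply the Stieltjes inversion formula. One can dispense with the double sine function by
reading the boundary values from the factorization identity. The argument then still rests on
Stieltjes inversion and on Rogers' theorem, and so on the representation theory of
Nevanlinna--Pick functions (see \cite{Kwasnicki}).

In this article we prove the formula (Theorem \ref{thm:main}) without passing through Stieltjes
transforms. From fluctuation theory we take only the Wiener--Hopf factorization of a general L\'evy
process, which the proofs above also use. The function $\kappa(1,\cdot)$ is evaluated only in the
closed right half-plane, where it is defined from the start. The Stieltjes representation becomes a
consequence (Corollary \ref{cor:St}), as do the identities in law of \cite{GJ}
(Corollary \ref{cor:conv}).

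Our main tool is a quarter turn of the ray of integration in the inversion formula for the infimum
of $X_t$ at an exponential time (Proposition \ref{prop:inf}). The two devices involved are known.
Turning the ray onto the imaginary axis is the classical way to study the Linnik laws, whose
characteristic function is $1/(1+\Psi)$; see \cite{EO} for their non-symmetric version. Continuing
one Wiener--Hopf factor by means of the other is also standard. The work closest in method is that
of Boyarchenko and Levendorski\u{\i} \cite{BL}, who continue the factors of stable processes in
this way (their Theorem 4.1) and rotate rays in order to compute the law of the supremum
numerically. What we add is the observation that these two devices, with the elementary bound
(\ref{eq:bound}) below, give the whole theorem.

\section{Fourier inversion and Wiener--Hopf factors}

We begin with the textbook facts that will be used. Let $Y$ be a real random variable and let $a<b$
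be points at which its law has no atom. L\'evy's inversion formula
\cite[Theorem 26.2]{Billingsley}, with the conjugate contributions of $z$ and $-z$ put together,
reads
\begin{equation}\label{eq:levy}
\PP(a<Y<b)=\lim_{R\to\infty}\frac1\pi\RE\int_0^R k(z)\,\EE e^{-izY}\,dz,
\end{equation}
where $k$ is the entire function
$$
k(z)=\int_a^b e^{iyz}\,dy=\frac{e^{ibz}-e^{iaz}}{iz}.
$$

In this section $X_0=0$. Let $T$ be an exponential time with mean $1$, independent of the process,
and let
$$
S=\sup_{t\le T}X_t,\qquad I=-\inf_{t\le T}X_t .
$$
We write $\kappa(\eta,\theta)$ and $\hkappa(\eta,\theta)$ for the Laplace exponents of the
ascending ladder processes of $X_t$ and $-X_t$, with $\kappa(1,0)=\hkappa(1,0)=1$. The Wiener--Hopf
factorization (\cite[Section VI.2]{Bertoin}, \cite[Theorem 6.16]{Kyprianou}) states that for
$z\in\RR$ and $\RE\theta\ge0$
\begin{equation}\label{eq:WH}
\EE e^{izS}\,\EE e^{-izI}=\frac1{1+\Psi(z)},\qquad
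\EE e^{-\theta S}=\frac1{\kappa(1,\theta)} .
\end{equation}
Since the ladder process is a (possibly killed) bivariate subordinator, its exponent has the
L\'evy--Khintchine form
$$
\kappa(1,\theta)=1+\delta\theta+\int_{(0,\infty)}(1-e^{-\theta v})\,\nu(dv),
$$
with $\delta\ge0$ and $\int\min(1,v)\,\nu(dv)<\infty$. (If $\rho=0$, then $S=0$ and
$\kappa(1,\cdot)\equiv1$.) For $\RE\theta\ge0$ we have
$|1-e^{-\theta v}|\le(2+|\theta|)\min(1,v)$. Hence $\kappa(1,\cdot)$ is continuous in this
half-plane, holomorphic in its interior, and for some constant $C$
\begin{equation}\label{eq:bound}
|\kappa(1,\theta)|\le C(1+|\theta|),\qquad \RE\theta\ge0 .
\end{equation}

\begin{prop}\label{prop:inf}
Let $0\le\gamma<\pi$. On $(0,\infty)$ the law of $I$ has the density
$y\mapsto\int_0^\infty e^{-xy}\,l(x)\,dx$, where
$$
l(x)=\frac{\sin\gamma}{\pi}\,\frac{x^\alpha\kappa(1,x)}{x^{2\alpha}+2x^\alpha\cos\gamma+1}\ge0 .
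$$
\end{prop}

\begin{proof}
In the quadrant $Q=\{z\in\CC\colon \RE z\ge0,\ \IM z\ge0\}$ define, with the principal branch of
the power,
$$
F(z)=\frac{\kappa(1,-iz)}{1+e^{i\gamma}(-iz)^\alpha}.
$$
For $z\in Q\setminus\{0\}$ the number $e^{i\gamma}(-iz)^\alpha$ has its argument in
$[\gamma-\alpha\pi/2,\gamma]\subset(-\pi,\pi)$, so the denominator does not vanish. Since also
$\RE(-iz)\ge0$, the function $F$ is continuous on $Q$ and holomorphic inside. On the two edges of
$Q$ we have
\begin{equation}\label{eq:edges}
F(x)=\EE e^{-ixI},\qquad \IM F(ix)=-\pi\,l(x),\qquad x>0 .
\end{equation}
The first equality is (\ref{eq:WH}), because $\Psi(x)=e^{i\gamma}(-ix)^\alpha$. The second holds
because $\kappa(1,x)$ is real.

Fix $0<a<b$ which are not atoms of $I$, and integrate $kF$ around the quarter disc
$Q\cap\{|z|\le R\}$, $R>1$. On the arc $z=Re^{iu}$, $0\le u\le\pi/2$, we have
$$
R\,|k(z)|\le 2e^{-aR\sin u}\le 2e^{-2aRu/\pi}.
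$$
By (\ref{eq:bound}), the modulus of the integral over the arc is therefore at most
$$
\frac{C(1+R)}{R^\alpha-1}\int_0^{\pi/2}2e^{-2aRu/\pi}\,du
\le\frac{C(1+R)}{R^\alpha-1}\cdot\frac{\pi}{aR},
$$
which tends to $0$ as $R\to\infty$. Thus Cauchy's theorem gives
$$
\int_0^Rk(x)F(x)\,dx=i\int_0^Rk(ix)F(ix)\,dx+o(1).
$$
We take real parts, noting that $k(ix)=\int_a^be^{-xy}\,dy$ is positive. By (\ref{eq:levy}),
(\ref{eq:edges}) and Tonelli's theorem,
$$
\PP(a<I<b)=\int_0^\infty k(ix)\,l(x)\,dx=\int_a^b\int_0^\infty e^{-xy}\,l(x)\,dx\,dy .
$$
Every open interval in $(0,\infty)$ is an increasing union of such intervals $(a,b)$, and the
proposition follows.
\end{proof}

The next statement is \cite[Corollary 2]{GJ}, and for the process $-X_t$ it is
\cite[Proposition 1]{GJ}. It is not needed for the proof of Theorem \ref{thm:main}.

\begin{cor}\label{cor:St}
If $0<\gamma<\pi$, then
$$
\frac1{\hkappa(1,\theta)}=\int_0^\infty\frac{l(x)}{x+\theta}\,dx,\qquad\theta\ge0 .
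$$
\end{cor}

\begin{proof}
We have $\PP^0(X_t<0)=1-\rho>0$ for every $t>0$. By Blumenthal's zero-one law the process enters
$(-\infty,0)$ immediately, so $I>0$ almost surely. It remains to compute
$\EE e^{-\theta I}=1/\hkappa(1,\theta)$ from the density in Proposition \ref{prop:inf}.
\end{proof}

\section{Laplace transform of $\tau$ and consequences}

We can now prove the theorem of Graczyk and Jakubowski.

\begin{thm}\label{thm:main}
Suppose that the strictly $\alpha$-stable process $X_t$ is not spectrally positive. Then for all
$t>0$
\begin{equation}\label{eq:main}
\EE^1e^{-t\tau}=\frac{\sin((1-\rho)\alpha\pi)}{\pi}\int_0^\infty
\frac{e^{-t^{1/\alpha}x}\,x^{\alpha-1}\kappa(1,x)}
{x^{2\alpha}+2x^\alpha\cos((1-\rho)\alpha\pi)+1}\,dx .
\end{equation}
\end{thm}

\noindent{\bf Remark.} The theorem includes the spectrally negative processes, the monotone ones
with $\alpha<1$, and the Cauchy processes with drift. Formula (\ref{eq:main}) refers to the unit of
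time fixed in (\ref{eq:psi}). So do the formulas of \cite{GJ}, for instance $\kappa(1,x)=1+x$ in
the spectrally negative case, although the process is introduced there through the skewness
parameter $\beta$. The usual $\beta$-parametrization has exponent $c\Psi$ with
$c=1/\cos(\pi\alpha(\rho-1/2))$. For an exponent $c\Psi$ with any $c>0$, and its own $\kappa$, the
same proof gives (\ref{eq:main}) with $cx^{\alpha-1}$ in place of $x^{\alpha-1}$ and with the
denominator $c^2x^{2\alpha}+2cx^\alpha\cos\gamma+1$.

\begin{proof}
Let $y=t^{1/\alpha}$. By scaling, $\EE^1e^{-t\tau}=\EE^ye^{-\tau}=\PP^y(\tau\le T)$. Shifting the
starting point to $0$ and using the right continuity of the paths, we get
$$
\PP^0(I>y)\le\PP^y(\tau\le T)\le\PP^0(I\ge y).
$$
By Proposition \ref{prop:inf} both bounds are equal to
$\int_0^\infty e^{-xy}x^{-1}l(x)\,dx$, which is the right-hand side of (\ref{eq:main}).
\end{proof}

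\subsection{Multiplicative identities in law}

For completeness we recover the identities of \cite[Section 3]{GJ}. Let $0<\gamma<\pi$.
Corollary \ref{cor:St} with $\theta=0$ and the substitution $u=x^\alpha$ show that
$$
m(u)=\frac{\sin\gamma}{\pi\alpha}\,\frac{\kappa(1,u^{1/\alpha})}{u^2+2u\cos\gamma+1},\qquad u>0,
$$
is a probability density. If $M$ has this density, then (\ref{eq:main}) becomes
\begin{equation}\label{eq:M}
\EE^1e^{-t\tau}=\EE e^{-(tM)^{1/\alpha}},\qquad t>0 .
\end{equation}
For $p\in(0,1)$ let $N(p)$ be a positive random variable, independent of $\tau$ and $M$, with
$\EE e^{-sN(p)}=e^{-s^p}$ for $s\ge0$.

\begin{cor}\label{cor:conv}
Let $0<\gamma<\pi$ and $X_0=1$.
\begin{itemize}
\item[(i)] If $\alpha>1$, then $\tau\stackrel{d}{=}M\,N(1/\alpha)$.
\item[(ii)] If $\alpha=1$, then $\tau\stackrel{d}{=}M$.
\item[(iii)] If $\alpha<1$, then $\tau\,N(\alpha)^\alpha\stackrel{d}{=}M$.
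\end{itemize}
\end{cor}

\begin{proof}
The right-hand side of (\ref{eq:M}) is the Laplace transform of $M\,N(1/\alpha)$ in case (i) and of
$M$ in case (ii). In case (iii), taking $t=s^\alpha$ in (\ref{eq:M}) gives
$$
\EE^1e^{-s\tau^{1/\alpha}N(\alpha)}=\EE^1e^{-s^\alpha\tau}=\EE e^{-sM^{1/\alpha}},\qquad s>0,
$$
so $\tau^{1/\alpha}N(\alpha)$ and $M^{1/\alpha}$ have the same law.
\end{proof}

\end{document}
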